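\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\bK}{\overleftrightarrow{K}}
\newcommand{\dchi}{\vec{\chi}}

\title{Digraph immersions and dichromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every graph contains an immersion of a clique whose order is linear in its chromatic number. For digraphs and the dichromatic number, the best general bound we know of in the literature is exponential. It is due to Aboulker, Cohen, Havet, Lochet, Moura and Thomass\'e, who showed that dichromatic number $4^m(n-1)+1$ forces a subdivision, and hence an immersion, of any digraph with $n$ vertices and $m$ arcs.

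We prove that dichromatic number $n+C\sqrt m$ already forces an immersion, where $C$ is an absolute constant. In particular, the dichromatic number needed to force an immersion of the complete digraph on $t$ vertices is linear in $t$. Our bound is optimal up to a constant factor for every digraph, and asymptotically optimal when $m=o(n^2)$.
\end{abstract}

\section{Introduction}

Lescure and Meyniel~\cite{LM89}, and in a weaker form Abu-Khzam and Langston~\cite{AKL03}, conjectured that chromatic number $t$ forces an immersion of $K_t$. This is open, but it is known to be true up to a constant factor. DeVos, Dvo\v{r}\'ak, Fox, McDonald, Mohar and Scheide~\cite{Detal14} obtained the first linear bound, and Gauthier, Le and Wollan~\cite{GLW19} showed that chromatic number $3.54t+4$ suffices. Bustamante, Quiroz, Stein and Zamora~\cite{BQSZ22} found a better constant when the chromatic number is replaced with the ratio of the order to the independence number. For independence number two, the weak and the strong form of the conjecture were recently proved by Dahlke~\cite{D26} and by Deng and Wu~\cite{DW26}, respectively.

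Here we study the corresponding question for digraphs. Our digraphs are finite and have neither loops nor parallel arcs, but they may have two opposite arcs between a pair of vertices. A digraph $D$ contains a digraph $F$ as an \emph{immersion} if there are an injection $\phi\colon V(F)\to V(D)$ and paths $P_{uv}$ in $D$, one for each arc $uv$ of $F$, such that:
\begin{enumerate}[(I)]
\item $P_{uv}$ is directed from $\phi(u)$ to $\phi(v)$.
\item No arc of $D$ lies on two of these paths.
\end{enumerate}
We call the images of $\phi$ \emph{branch vertices}. The \emph{complete digraph} $\bK_t$ has $t$ vertices and all $t(t-1)$ possible arcs.

For graphs, a linear bound on the minimum degree is enough to force a clique immersion~\cite{Detal14}. Nothing of this kind holds for digraphs: DeVos, McDonald, Mohar and Scheide~\cite{DMMS12} constructed digraphs of arbitrarily large minimum in- and out-degree with no immersion of $\bK_3$. Degree conditions do work in special classes. Gir\~ao and Hancock~\cite{GH23} gave a linear bound for tournaments, and the following is known for \emph{Eulerian} digraphs, those in which every vertex has equal in- and out-degree.

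\begin{theorem}[Gir\~ao and Letzter~\cite{GL}]\label{GL}
There is a positive integer $\gamma$ such that, for all $t\ge 1$, every Eulerian digraph of minimum out-degree at least $\gamma t$ contains $\bK_t$ as an immersion.
\end{theorem}

The usual analogue of the chromatic number for digraphs is the \emph{dichromatic number} $\dchi(D)$ of Neumann-Lara~\cite{NL82}. This is the least number of colours in a vertex colouring of $D$ with no monochromatic directed cycle. In contrast to the minimum degree, it forces every digraph as a subdivision, and therefore as an immersion.

\begin{theorem}[Aboulker, Cohen, Havet, Lochet, Moura and Thomass\'e~\cite{Aetal19}]\label{expo}
Let $F$ be a digraph with $n$ vertices and $m$ arcs. Every digraph $D$ with $\dchi(D)\ge 4^m(n-1)+1$ contains a subdivision of $F$.
\end{theorem}

Much better bounds are known for some very sparse $F$. Gishboliner, Steiner and Szab\'o~\cite{GSS22} showed that $\dchi(D)\ge n$ suffices when $F$ is an orientation of a cactus or a bioriented forest. M\'esz\'aros and Steiner~\cite{MS22} showed that $\dchi(D)\ge 22n$ suffices when $F$ is subcubic. For $F=\bK_t$, the correct threshold is asked for in~\cite[Problem~12]{Aetal19}, and it is conjectured in~\cite{GSS22} to be $O(t^2)$.

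For subdivisions the threshold cannot be linear in $t$, since it is not linear for graphs. For immersions, the result of~\cite{Detal14} suggests that it might be.

\begin{problem}\label{prob}
Is there a constant $c$ such that, for all $t$, every digraph $D$ with $\dchi(D)\ge ct$ contains $\bK_t$ as an immersion?
\end{problem}

This is the immersion version of the problem from~\cite{Aetal19}, although we have not seen it stated in this form. The answer is positive if every arc of $D$ has an opposite arc, by~\cite{Detal14}, and if $D$ is a tournament, by~\cite{GH23}. For general $D$, we know of no bound in the literature beyond those for subdivisions, which are exponential in $t^2$. (See~\cite{BHOP26} for another condition conjectured to force immersions of complete digraphs.)

Our main result solves Problem~\ref{prob}, and gives a sharper bound when $F$ is not dense.

\begin{theorem}\label{main}
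Let $C=165\gamma$, with $\gamma$ as in Theorem~\ref{GL}, and let $F$ be a digraph with $n$ vertices and $m$ arcs. Every digraph $D$ with $\dchi(D)\ge n+C\sqrt m$ contains $F$ as an immersion.
\end{theorem}

The digraph $\bK_{n-1}$ has dichromatic number $n-1$ and too few vertices to contain $F$. Since $\sqrt m<n$, Theorem~\ref{main} is therefore optimal up to a constant factor for every $F$, and it determines the threshold to be $(1+o(1))n$ whenever $m=o(n^2)$. Taking $F=\bK_t$ gives the following. Its second part is a directed version of the main theorem of~\cite{BQSZ22}, with a larger constant.

\begin{corollary}\label{cliques}
Every digraph $D$ with $\dchi(D)\ge (C+1)t$ contains $\bK_t$ as an immersion. In particular, this holds if $D$ has at least $(C+1)\alpha t$ vertices and no acyclic induced subdigraph on more than $\alpha$ vertices.
\end{corollary}

Given an ordering of $V(D)$, an arc is \emph{backward} if its head precedes its tail. The \emph{backward graph} is the undirected graph on $V(D)$ formed by the backward arcs. Our proof yields more than a colouring.

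\begin{remark}\label{more}
If $m\ge 1$ and $D$ does not contain $F$ as an immersion, then $V(D)$ has an ordering whose backward graph has degeneracy less than $n+C\sqrt m$. Hence $D$ can be made acyclic by deleting fewer than $(n+C\sqrt m)|V(D)|$ arcs.
\end{remark}

We do not determine the best value of $C$. Also, our paths may pass through branch vertices, so we obtain neither strong immersions nor subdivisions.

One step of the proof adapts an idea of Bustamante, Quiroz, Stein and Zamora~\cite{BQSZ22}. They start with a clique immersion and attach a new branch vertex to it, finding all the new paths with one application of Menger's theorem. Small cuts cause no harm, because they lead to a smaller instance of the problem. We attach all vertices of $F$ to an immersion of a complete digraph in a similar way.

In~\cite{BQSZ22} the new paths run through a maximum independent set. We use a maximal Eulerian subdigraph instead, in which every flow has an arc-disjoint return flow. The new paths may then run into the old ones, and we have to limit the damage. Routing paths through a large clique immersion is an idea that also appears in work of Marx and Wollan~\cite{MW14}, and splitting off arcs in a minimal example is standard in this area (see~\cite{Detal14,GL}). Theorem~\ref{GL} is the only earlier result on immersions that we use.

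Section~\ref{seceuler} contains two lemmas on Eulerian multidigraphs. Lemma~\ref{simple} provides the initial immersion, and Lemma~\ref{attach} attaches new branch vertices to it. In Section~\ref{secmain} we combine them to prove Theorem~\ref{main}.

\section{Eulerian multidigraphs and their cuts}\label{seceuler}

A \emph{multidigraph} may have parallel arcs, but no loops. Immersions and the term Eulerian are defined as for digraphs, and we do not require Eulerian multidigraphs to be connected. In~(I) it is enough to find directed trails, since each of them contains a directed path with the same ends. It follows that the immersion relation is transitive.

For a set $Y$ of vertices of a multidigraph $M$, let $d^+(Y)$ and $d^-(Y)$ be the numbers of arcs leaving and entering $Y$. If $M$ is Eulerian, then
\begin{equation}\label{balance}
d^+(Y)=d^-(Y)\quad\text{for every }Y\subseteq V(M).
\end{equation}

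\subsection{Splitting off}

Let $M$ be Eulerian. To \emph{split off} two arcs $uv$ and $vw$ is to delete them and, unless $u=w$, to add a new arc $uw$. To \emph{split off a vertex} $v$, we pair the arcs entering $v$ with those leaving $v$, split off each pair, and delete $v$. Both operations give an Eulerian multidigraph that is contained in $M$ as an immersion. The second one keeps all arcs of $M-v$.

Theorem~\ref{GL} fails when parallel arcs are allowed. The next lemma shows that they can be removed, provided that we count them only once. Let $s(M)$ be the number of ordered pairs $(u,v)$ such that $M$ has at least one arc from $u$ to $v$.

\begin{lemma}\label{simple}
Let $t\ge 1$, and let $M$ be a nonempty Eulerian multidigraph with $s(M)\ge 2\gamma t\,|V(M)|$. Then $M$ contains $\bK_t$ as an immersion.
\end{lemma}

\begin{proof}
By transitivity, we may assume that no multidigraph obtained from $M$ by one of the two operations above satisfies the hypothesis. Write $\deg(v)$ for the common value of the in- and out-degree of $v$. Note that $M$ has at least two vertices, as $s(M)>0$. Splitting off a vertex $v$ decreases $s(M)$ by at most $2\deg(v)$, so $\deg(v)>\gamma t$ for every $v$. By Theorem~\ref{GL}, it remains to show that $M$ has no parallel arcs.

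Suppose that there are two arcs from $u$ to $v$. Reversing all arcs and exchanging the names of $u$ and $v$ if necessary, we may assume that $\deg(v)\ge\deg(u)$. Let $vw$ be any arc leaving $v$, and split it off with one of the arcs $uv$. The pair $(u,v)$ is still counted by $s$, but by our assumption $s$ decreases. So the pair $(v,w)$ is lost and no new pair is gained. This means that $vw$ is the only arc from $v$ to $w$, and that either $w=u$ or $uw$ is already an arc of $M$.

Thus $v$ has $\deg(v)$ distinct out-neighbours, and all but at most one of them are out-neighbours of $u$. Counting also the two arcs from $u$ to $v$, we get $\deg(u)\ge\deg(v)+1$, a contradiction.
\end{proof}

\subsection{Attaching new branch vertices}

A digraph is \emph{symmetric} if each of its arcs has an opposite arc. The following lemma says that, in the presence of a large enough complete immersion, a cut condition is all we need to find a symmetric digraph on prescribed branch vertices.

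\begin{lemma}\label{attach}
Let $r\ge 1$ be an integer, and let $M$ be an Eulerian multidigraph containing an immersion of $\bK_{20r}$ with set of branch vertices $Z$. Let $F$ be a symmetric digraph with at most $r^2$ arcs whose vertex set $T$ is a subset of $V(M)\setminus Z$. Let $d(x)$ be the out-degree of $x$ in $F$ if $x\in T$, and let $d(x)=0$ for all other $x\in V(M)$. Suppose that in $M$ we have
\begin{equation}\label{cutcond}
d^+(Y)\ge\sum_{x\in Y}d(x)\quad\text{for every $Y\subseteq V(M)$ with $|Y\cap Z|\le r$.}
\end{equation}
Then $M$ contains $F$ as an immersion.
\end{lemma}

\begin{proof}
By a \emph{pair} we mean a two-element subset of $Z$. For each pair $zz'$, let $L_{zz'}$ be the union of the two paths of the given immersion that join $z$ and $z'$. These multidigraphs are Eulerian, strongly connected and pairwise arc-disjoint. We will send a flow from $T$ to $Z$ while keeping most of them intact.

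Suppose that some pairs have been declared \emph{spent}, and that each spent pair has been assigned to one of its two vertices, its \emph{owner}. Let $o(z)$ be the number of pairs owned by $z$. We say that
\begin{itemize}\itemsep -2pt
\item $z\in Z$ is \emph{full} if $o(z)\ge r$;
\item $z\in Z$ is \emph{worn} if it belongs to at least $4r$ spent pairs;
\item a pair is \emph{live} if it is not spent, neither of its vertices is worn, and at least one of its vertices is not full.
\end{itemize}
For a set $f$ of arcs of $M$, let $\sigma(x)$ be the number of arcs of $f$ leaving $x$ minus the number of arcs of $f$ entering $x$. A \emph{configuration} consists of a set $f$ of arcs and a set of spent pairs with their owners, such that:
\begin{enumerate}[(a)]\itemsep -2pt
\item\label{ca} $f$ contains no arc of $L_{zz'}$, for any live pair $zz'$;
\item\label{cb} $0\le\sigma(x)\le d(x)$ for every $x\in V(M)\setminus Z$;
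\item\label{cc} $o(z)\le r$ and $-o(z)\le\sigma(z)\le 0$ for every $z\in Z$;
\item\label{cd} $\sigma(z)=-o(z)$ for every $z\in Z$ that is not worn.
\end{enumerate}
Taking $f=\varnothing$ and no spent pairs gives a configuration. Fix a configuration in which the number $p$ of spent pairs is maximum, and let $W$ be its set of worn vertices.

We first bound $p$. Each spent pair has two vertices, so $|W|\le 2p/(4r)$. As $p=\sum_{z\in Z}o(z)$ and $\sum_{x\in V(M)}\sigma(x)=0$, conditions~\eqref{cb}--\eqref{cd} give
$$p=\sum_{x\in T}\sigma(x)+\sum_{z\in W}\bigl(o(z)+\sigma(z)\bigr)\le r^2+r|W|\le r^2+\frac p2.$$
Hence $p\le 2r^2$. It follows that $|W|\le r$ and that at most $2r$ vertices are full.

Call $z'$ a \emph{partner} of $z$ if $zz'$ is a live pair. If $z\in Z\setminus W$, then a vertex $z'\in Z$ can fail to be a partner of $z$ only if $z'=z$, or $zz'$ is spent, or $z'$ is worn or full. There are at most $1+(4r-1)+r+2r$ such vertices. So
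\begin{equation}\label{partners}
\text{for each $z\in Z\setminus W$, all but at most $7r$ vertices of $Z$ are partners of $z$.}
\end{equation}

Next we claim that
\begin{equation}\label{done}
\sigma(u)=d(u)\quad\text{for every }u\in T\cup W.
\end{equation}
We know that $\sigma(x)\le d(x)$ for all $x\in V(M)$, so assume that $\sigma(u)<d(u)$ for some $u\in T\cup W$. Let $M_f$ be obtained from $M$ by reversing the arcs of $f$, and let $Y$ be the set of vertices that can be reached from $u$ in $M_f$. Every arc of $M$ leaving $Y$ is in $f$, and no arc of $M$ entering $Y$ is in $f$. Therefore, in $M$,
$$d^+(Y)=\sum_{x\in Y}\sigma(x)<\sum_{x\in Y}d(x).$$
By~\eqref{cutcond} we have $|Y\cap Z|>r$, so $Y$ contains a vertex of $Z\setminus W$. By~\eqref{partners}, this vertex belongs to a live pair.

We can thus take a shortest directed path $R$ in $M_f$ from $u$ to a vertex that lies in $L_{zz'}$ for some live pair $zz'$. Call this last vertex $y$, and choose the notation so that $z$ is not full. The path $R$ may be trivial. Since it is shortest, it uses no arc of $L_{ww'}$ for any live pair $ww'$. Let $R'$ be a directed path from $y$ to $z$ in $L_{zz'}$. By~\eqref{ca}, $R$ followed by $R'$ is a directed trail from $u$ to $z$ in $M_f$. Note that $u\ne z$, because $z\notin T\cup W$.

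Replace $f$ with its symmetric difference with the arc set of this trail, and declare $zz'$ spent, with owner $z$. This increases $\sigma(u)$ and $o(z)$ by one, decreases $\sigma(z)$ by one, and changes no other value of $\sigma$ or $o$. Worn vertices remain worn and full vertices remain full. So every pair that is now live was live before and is different from $zz'$, which shows that~\eqref{ca} still holds. Conditions~\eqref{cb}--\eqref{cd} hold by the choice of $u$ and because $z$ was not full. We have found a configuration with $p+1$ spent pairs, and this contradiction proves~\eqref{done}.

By~\eqref{cb}, \eqref{cc} and~\eqref{done}, $\sigma$ equals $d$ on $T$, takes values in $[-r,0]$ on $Z\setminus W$, and vanishes elsewhere. Decomposing $f$ into directed paths and cycles, we obtain arc-disjoint paths from $T$ to $Z\setminus W$ such that $d(x)$ of them start at each $x\in T$ and at most $r$ end at each $z\in Z\setminus W$.

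Now let $g$ be the set of arcs of $M$ that lie neither in $f$ nor in $L_{zz'}$ for a live pair $zz'$. Since $M$ and all the $L_{zz'}$ are Eulerian, \eqref{ca} implies that at each vertex $x$, the number of arcs of $g$ leaving $x$ minus the number entering $x$ is $-\sigma(x)$. So $g$ contains arc-disjoint paths from $Z\setminus W$ to $T$ such that $d(x)$ of them end at each $x\in T$ and at most $r$ start at each $z\in Z\setminus W$.

As $F$ is symmetric, $d(x)$ is also the in-degree of $x$ in $F$. We can therefore assign to each arc $e=uv$ of $F$ one of the paths $P_e$ in $f$ that start at $u$, and one of the paths $Q_e$ in $g$ that end at $v$, without using any path twice. Let $z_e$ be the last vertex of $P_e$, and let $z'_e$ be the first vertex of $Q_e$. It only remains to join $z_e$ to $z'_e$ whenever they are different.

We treat these arcs $e$ one at a time. For each of them we choose a common partner $w_e$ of $z_e$ and $z'_e$, and we \emph{use} the ordered pairs $(z_e,w_e)$ and $(w_e,z'_e)$. We make sure that no ordered pair is used twice, and that no vertex is chosen as $w_e$ more than $r$ times. Let us count the vertices of $Z$ that are unavailable when we reach $e$.
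\begin{itemize}\itemsep -2pt
\item By~\eqref{partners}, at most $14r$ vertices are not common partners of $z_e$ and $z'_e$.
\item At most $2r$ used ordered pairs begin with $z_e$, since at most $r$ arcs $e'$ have $z_{e'}=z_e$ and at most $r$ have $w_{e'}=z_e$. Similarly, at most $2r$ used ordered pairs end with $z'_e$.
\item At most $r$ vertices have already been chosen $r$ times, since $F$ has at most $r^2$ arcs.
\end{itemize}
This excludes at most $19r<|Z|$ vertices, so $w_e$ can always be chosen.

Finally, concatenate $P_e$, the paths of the given immersion from $z_e$ to $w_e$ and from $w_e$ to $z'_e$, and $Q_e$, omitting the two middle paths if $z_e=z'_e$. The middle paths belong to live pairs, so they avoid $f\cup g$, and none of them is used twice. We obtain arc-disjoint directed trails, one from $u$ to $v$ for each arc $uv$ of $F$, as required.
\end{proof}

\section{The proof of Theorem~\ref{main}}\label{secmain}

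We begin with an observation that combines two folklore facts.

\begin{lemma}\label{order}
Every digraph $D$ has a spanning Eulerian subdigraph $E$ and an ordering of its vertices such that all backward arcs of $D$ belong to $E$. The backward graph of this ordering has a subgraph of minimum degree at least $\dchi(D)-1$.
\end{lemma}

\begin{proof}
Let $E$ be a spanning Eulerian subdigraph of $D$ with as many arcs as possible. The arcs outside $E$ contain no directed cycle, as such a cycle could be added to $E$. So there is an ordering in which none of them is backward. Every directed cycle of $D$ contains a backward arc, so no directed cycle is monochromatic in a proper colouring of the backward graph. Hence the backward graph has chromatic number at least $\dchi(D)$, and a colour-critical subgraph of it has the required minimum degree.
\end{proof}

We will deduce Theorem~\ref{main} from Lemma~\ref{order} and the next result.

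\begin{theorem}\label{thmX}
Let $r\ge 1$ be an integer, and let $F$ be a symmetric digraph with $n$ vertices and at most $r^2$ arcs. Let $E$ be an Eulerian digraph with an ordering of its vertices whose backward graph has a subgraph $G$ of minimum degree at least $k:=n+82\gamma r$. Then $E$ contains $F$ as an immersion.
\end{theorem}

\begin{proof}
Our first step is to pass to a part of $G$ that has no small cut with two large sides. For disjoint $A,B\subseteq V(G)$, let $e(A,B)$ be the number of edges of $G$ between $A$ and $B$, and set $\partial(A):=e(A,V(G)\setminus A)$. Let $X\subseteq V(G)$ be an inclusion-minimal set with
$$|X|\ge 2r\quad\text{and}\quad\partial(X)\le 4r^2.$$
Such a set exists, because $V(G)$ has both properties. We claim that
\begin{equation}\label{bigcut}
e(Y,X\setminus Y)>2r^2\quad\text{for every $Y\subseteq X$ with $|Y|\ge 2r$ and $|X\setminus Y|\ge 2r$.}
\end{equation}
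Indeed, otherwise $\partial(Y)+\partial(X\setminus Y)=\partial(X)+2e(Y,X\setminus Y)\le 8r^2$, and one of $Y$ and $X\setminus Y$ contradicts the minimality of $X$.

Let $M$ be obtained from $E$ by splitting off all vertices outside $X$. Then $M$ is an Eulerian multidigraph on $X$, and it suffices to find $F$ in $M$. Every edge of $G[X]$ corresponds to an arc of $M$, directed from its later to its earlier end. Hence
$$s(M)\ \ge\ |E(G[X])|\ \ge\ \frac{k|X|-4r^2}2\ \ge\ \frac{k-2r}2\,|X|\ \ge\ 40\gamma r\,|X|.$$
By Lemma~\ref{simple}, $M$ contains an immersion of $\bK_{20r}$. Let $Z\subseteq X$ be its set of branch vertices.

We now choose the branch vertices for $F$. Call a vertex of $X$ \emph{leaky} if it has more than $2r$ neighbours in $G$ outside $X$. Since $\partial(X)\le 4r^2$, fewer than $2r$ vertices are leaky. In particular, some vertex of $X$ is not leaky, and so $|X|>k-2r$. Call a vertex of $X$ \emph{good} if it is neither leaky nor in $Z$. Fewer than $22r$ vertices of $X$ are not good, so at least $k-24r\ge n$ vertices are good. Let $v_1,\dots,v_n$ be the first $n$ good vertices in the given ordering.

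The vertex $v_j$ has at least $k-2r$ neighbours in $G[X]$, and at most $22r+j-1$ vertices of $X$ precede it. Each of its later neighbours sends an arc to it. As $k\ge n+27r$, we conclude that
\begin{equation}\label{indeg}
\text{$v_j$ has at least $n-j+3r$ distinct in-neighbours in $M$.}
\end{equation}

Identify $V(F)$ with $\{v_1,\dots,v_n\}$ so that the out-degrees in $F$ satisfy $d(v_1)\ge\dots\ge d(v_n)$. Then
\begin{equation}\label{degF}
d(v_j)\le n-j+r\quad\text{for every }1\le j\le n.
\end{equation}
For $j\le r$, this follows from $d(v_j)\le n-1$. For $j>r$, it follows from $j\,d(v_j)\le r^2$, which gives $d(v_j)<r$.

By Lemma~\ref{attach}, we are done once we have verified~\eqref{cutcond}. So let $Y\subseteq X$ with $|Y\cap Z|\le r$, and note that $|X\setminus Y|\ge 19r$. If $|Y|\ge 2r$, then~\eqref{balance} and~\eqref{bigcut} give
$$d^+(Y)=\frac{d^+(Y)+d^-(Y)}2\ \ge\ \frac{e(Y,X\setminus Y)}2\ >\ r^2\ \ge\ \sum_{v_j\in Y}d(v_j).$$
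If $|Y|<2r$, then by~\eqref{indeg} and~\eqref{degF}, each $v_j\in Y$ has at least $n-j+r\ge d(v_j)$ in-neighbours outside $Y$. Thus~\eqref{balance} gives
$$d^+(Y)=d^-(Y)\ge\sum_{v_j\in Y}d(v_j).$$
In both cases~\eqref{cutcond} holds, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} and Remark~\ref{more}]
If $m=0$, we only need $D$ to have $n$ vertices, which follows from $\dchi(D)\ge n$. So let $m\ge 1$ and set $r:=\lceil\sqrt{2m}\,\rceil$. Then $r\le 2\sqrt m$, and therefore
$$n+82\gamma r\ \le\ n+164\gamma\sqrt m\ \le\ n+C\sqrt m-1.$$
Adding the missing opposite arcs to $F$ gives a symmetric digraph $F'$ with $n$ vertices and at most $2m\le r^2$ arcs. Take $E$ and the ordering from Lemma~\ref{order}, so that $D$ and $E$ have the same backward graph.

Suppose that $D$ does not contain $F$ as an immersion. Then $E$ does not contain $F'$ as an immersion. By Theorem~\ref{thmX}, every subgraph of the backward graph has a vertex of degree less than $n+C\sqrt m-1$. Since deleting the backward arcs makes $D$ acyclic, this proves Remark~\ref{more}. By the second part of Lemma~\ref{order}, it also shows that $\dchi(D)<n+C\sqrt m$, which proves Theorem~\ref{main}.
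\end{proof}

\end{document}
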